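# On the infinite divisibility of half-Student and half-stable distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the absolute value of a Student variable with $\nu$ degrees of freedom is self-decomposable for $\nu\le2$, infinitely divisible for $\nu\le3.7$, and not infinitely divisible for $\nu\ge99$. The absolute value of a symmetric $\alpha$-stable variable remains infinitely divisible on an interval of indices to the right of $\alpha=1$, but not near $\alpha=2$. Hence the Cauchy case is not the boundary of infinite divisibility in either family. The exact boundaries are not determined.

*Keywords:* half-stable distribution; half-Student distribution; infinite divisibility; self-decomposability; Volterra equation

## 1. Introduction

A probability measure $\mu$ on $[0,\infty)$ is infinitely divisible (ID) if and only if there is a nonnegative Radon measure $K$ on $[0,\infty)$ solving Steutel's equation
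$$x\,\mu(dx)=(K*\mu)(dx).\tag{1.1}$$
The Lévy measure of $\mu$ is then $K(dx)/x$ on $(0,\infty)$; see Theorem III.4.10 in [9]. If moreover $K$ has a nonincreasing density, then $\mu$ is self-decomposable (SD); see Corollary 15.11 in [7].

Equation (1.1) can rarely be solved explicitly, and infinite divisibility is usually obtained from a structural property of the density. Three classical sufficient conditions are log-convexity [8], hyperbolic complete monotonicity [2], and being a scale mixture of Gamma densities with shape parameter 2. The last one is Kristiansen's theorem [6].

Let $T_\nu$ be a Student variable with $\nu>0$ degrees of freedom, and let $S_\alpha$ be a symmetric stable variable with index $\alpha\in(0,2]$. Both are ID, the former by a theorem of Grosswald [5]. This property is not preserved by taking absolute values, since the half-normal distribution is not ID. On the other hand, $T_1$ and $S_1$ are Cauchy variables, and Bondesson [1] proved in 1987 that the half-Cauchy distribution is ID. Diédhiou [4] then showed that it is SD. We refer to [3, 10, 11] for recent work on other generalizations of the Cauchy law, and to Appendix B of [9] for a survey of classical examples.

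The infinite divisibility of $|T_\nu|$ for $\nu\le1$, and of $|S_\alpha|$ for $\alpha\le1$, follows from known results. These variables are scale mixtures of the half-Cauchy law, so that Kristiansen's theorem applies in view of
$$\frac1{1+x^2}=x\int_0^\infty e^{-xt}(1-\cos t)\,dt.$$
The remaining cases $\nu>1$ and $1<\alpha<2$ are those with a finite mean. None of the three sufficient conditions holds there (see Remarks 4.1), and to our knowledge the question has remained open.

In this paper we show that both behaviours occur in this range, for each of the two families. Section 2 gives a positivity criterion for equations of the type (1.1). The idea of differentiating Steutel's equation in order to treat decreasing densities is taken from Bondesson [1], which is the closest earlier work. In Section 3 we integrate the resulting inequality in closed form for the half-Student densities. This gives the ID property for $\nu\le3.7$, a range containing laws with finite variance, and extends Diédhiou's theorem to $\nu\le2$. An inequality in the opposite direction excludes every $\nu\ge99$. Section 4 deals with the half-stable densities.

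These results fall short of a complete classification. The range $3.7<\nu<99$ is left open, and our two intervals of stable indices are not explicit. We state a conjecture at the end of the paper.

### Notations

We write $(g*h)(x)=\int_0^xg(x-t)h(t)\,dt$. We denote by $\mathcal F$ the class of smooth integrable functions $f:[0,\infty)\to(0,\infty)$ such that $f(0)=1$ and $f'(0)=0$. Such a function is called ID, or SD, when the probability density proportional to it has this property.

## 2. Steutel's equation for smooth densities

### 2.1. The canonical function

**Lemma 2.1.** *For every $f\in\mathcal F$ there is a unique continuous function $k$ on $[0,\infty)$ such that*
$$k*f=xf.\tag{2.1}$$
*It is smooth and satisfies $k(0)=1$, together with*
$$k+k*f'=(xf)',\qquad k'+k*f''=(xf)'',\qquad k'*f=xf'.\tag{2.2}$$
*The function $f$ is ID if and only if $k\ge0$. It is SD if, in addition, $k'\le0$.*

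*Proof.* Since $f(0)=1$, equation (2.1) is equivalent to the first equation in (2.2). This is a Volterra equation of the second kind with smooth data. It has a unique continuous solution, which is smooth and equals 1 at zero. Differentiating it and using $f'(0)=0$ gives the second equation. Differentiating (2.1) with the derivative placed on $k$ gives $f+k'*f=f+xf'$, which is the third one.

If $k\ge0$, then (1.1) holds with $K(dx)=k(x)\,dx$. Hence $f$ is ID, and it is SD if $k$ is also nonincreasing.

Conversely, suppose that (1.1) holds for some $K\ge0$, and set $D(x)=K([0,x])-\int_0^xk(t)\,dt$. Subtracting (2.1) from (1.1) and integrating by parts, we obtain $D+D*f'=0$ almost everywhere, hence everywhere by right-continuity. Gronwall's lemma gives $D=0$, so that $k\ge0$. $\square$

We call $k$ the canonical function of $f$, whether or not it is nonnegative.

### 2.2. A positivity criterion

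Let $f\in\mathcal F$ be such that $f'<0$ on $(0,\infty)$ and $c=-f''(0)>0$. Introduce
$$m(x)=-\frac{f''(x)+cf(x)}{f'(x)},\qquad M(x)=\int_0^xm(t)\,dt,\qquad Lg=g''+mg'+cg.$$
The choice of $c$ ensures that $m$ extends smoothly to zero, and by construction $Lf=0$.

**Proposition 2.1.** *Suppose that $m$ is nondecreasing. Let $h$ be smooth on $[0,\infty)$, let $g=h*f$, and set*
$$B(x)=h(0)+\int_0^xe^{M(s)}Lg(s)\,ds.$$
*If $B\ge0$ on $[0,\infty)$, then $h\ge e^{-M}B\ge0$.*

*Proof.* As in (2.2), one has $g'=h+h*f'$ and $g''=h'+h*f''$. Besides,
$$f''(t)+m(x)f'(t)+cf(t)=(m(x)-m(t))f'(t).$$
It follows that
$$h'(x)+m(x)h(x)=Lg(x)+\int_0^xh(x-t)\,(m(x)-m(t))\,|f'(t)|\,dt.$$
Multiplying by $e^{M(x)}$ and integrating, we see that $H=e^Mh$ solves
$$H(x)=B(x)+\int_0^xN(x,y)H(y)\,dy,$$
where
$$N(x,y)=e^{-M(y)}\int_y^xe^{M(s)}\,(m(s)-m(s-y))\,|f'(s-y)|\,ds.$$
This kernel is continuous and nonnegative. The function $H$ is the sum of the corresponding Neumann series, which converges locally uniformly. All its terms are nonnegative and the first one is $B$. $\square$

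**Corollary 2.1.** *Suppose that $m$ is nondecreasing, and set*
$$B_0(x)=1+\int_0^xe^{M}\,(mf+2f')\,ds,\qquad B_1(x)=\int_0^xe^{M}\,\big(2cf+(sm)'f'\big)\,ds.$$
*If $B_0\ge0$, then $f$ is ID and $k\ge e^{-M}B_0$. If moreover $B_1\ge0$, then $f$ is SD.*

*Proof.* For the first assertion, take $h=k$ and $g=xf$. Then $h(0)=1$ and
$$Lg=xLf+2f'+mf=2f'+mf.$$

For the second one, take $h=-k'$. By (2.2), $g=-xf'$ and $h(0)=0$. Differentiating $Lf=0$ gives $f'''+mf''+cf'=-m'f'$, whence
$$Lg=-2f''-mf'+xm'f'=2cf+(xm)'f'.$$
Proposition 2.1 yields $k'\le0$, and we conclude by Lemma 2.1. $\square$

## 3. Half-Student densities

### 3.1. Infinite divisibility and self-decomposability

The density of $|T_\nu|/\sqrt\nu$ is proportional to
$$f(x)=(1+x^2)^{-(\nu+1)/2}.$$
We denote its canonical function by $k_\nu$.

**Theorem 3.1.** *The random variable $|T_\nu|$ is ID for every $\nu\in(0,3.7]$. More precisely, for these values of $\nu$,*
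$$k_\nu(x)\ \ge\ \frac{x^2-\nu+(\nu+1)e^{-x^2/2}}{(1+x^2)^{(\nu+3)/2}}\ >\ 0,\qquad x\ge0.$$

*Proof.* One has $c=\nu+1$ and
$$\frac{f'(x)}{f(x)}=-\frac{cx}{1+x^2},\qquad \frac{f''(x)}{f(x)}+c=\frac{cx^2\,(x^2+\nu+4)}{(1+x^2)^2}.$$
Therefore
$$m(x)=x+\frac{(\nu+3)x}{1+x^2},\qquad e^{M(x)}=e^{x^2/2}(1+x^2)^{(\nu+3)/2}.\tag{3.1}$$
The minimum of $(1-x^2)/(1+x^2)^2$ is $-1/8$. Hence $m'\ge(5-\nu)/8$, and $m$ is nondecreasing whenever $\nu\le5$.

From (3.1),
$$e^{M}(mf+2f')=x\,(x^2+2-\nu)\,e^{x^2/2},$$
so that
$$B_0(x)=\nu+1+(x^2-\nu)\,e^{x^2/2}.$$
If $\nu\le2$, this function increases from $B_0(0)=1$. If $\nu>2$, its minimum is attained at $x^2=\nu-2$ and equals $\nu+1-2e^{\nu/2-1}$. This quantity decreases with $\nu$, and it is still positive at $\nu=3.7$ because $e^{0.85}<2.35$. Corollary 2.1 completes the proof. $\square$

The next result was obtained in [4] for $\nu=1$.

**Theorem 3.2.** *The random variable $|T_\nu|$ is SD for every $\nu\in(0,2]$.*

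*Proof.* By the previous proof and Corollary 2.1, it remains to show that $B_1\ge0$. From (3.1),
$$e^{M}\big(2cf+(xm)'f'\big)=2c\,e^{x^2/2}\left(1-\frac{(\nu+3)x^2}{(1+x^2)^2}\right).$$
Since
$$\left(\frac{xe^{x^2/2}}{1+x^2}\right)'=e^{x^2/2}\left(1-\frac{2x^2}{(1+x^2)^2}\right),$$
we obtain
$$B_1(x)=c\left((\nu+3)\,\frac{xe^{x^2/2}}{1+x^2}-(\nu+1)\int_0^xe^{s^2/2}\,ds\right).$$

For $\nu\le2$ one has $(\nu+3)/(\nu+1)\ge5/3$. Setting $v=x^2/2$, it is thus enough to prove the nonnegativity of
$$\Delta(v)=\frac53\,e^v-\frac{1+x^2}{x}\int_0^xe^{s^2/2}\,ds=\sum_{n\ge0}\left(\frac53-\frac1{2n+1}-\frac{2n}{2n-1}\right)\frac{v^n}{n!}.$$
The coefficients of this series are positive for $n\ge2$, so that
$$\Delta(v)\ge\frac23-\frac{2v}3+\frac{v^2}{15}+\frac{17v^3}{315}+\frac{13v^4}{756}\ge\frac23-\frac{2v}3+p(v),$$
with $p(v)=0.066\,v^2+0.053\,v^3+0.017\,v^4$. The polynomial $p$ is convex on $[0,\infty)$, and its tangent at $v=1.4$ gives $p(v)\ge0.68\,v-0.62$. Hence $\Delta>0$. $\square$

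### 3.2. Large degrees of freedom

When $k\ge0$, equation (2.1) defines a probability measure on each interval $[0,x]$. We apply Jensen's inequality to this measure to get a differential inequality for $k$, which forces a change of sign when $\nu$ is large.

**Theorem 3.3.** *The random variable $|T_\nu|$ is not ID if $\nu\ge99$.*

*Proof.* Set $\varepsilon=1/(\nu+1)\le1/100$. After a change of scale, we may work with
$$f(x)=(1+\varepsilon x^2)^{-1/(2\varepsilon)}.$$
Put $\rho(x)=1/(1+\varepsilon x^2)$ and $r(x)=-f'(x)/f(x)=x\rho(x)$. One has $r'=\rho-2\varepsilon r^2$ and $\rho=1-\varepsilon(1+\varepsilon x^2)r^2$. Therefore
$$\frac{f''}{f}=r^2-r'=(1+3\varepsilon)r^2-1+\varepsilon^2x^2r^2.\tag{3.2}$$

Suppose that $f$ is ID. Its canonical function $k$ is then nonnegative, so that $u=1-k/f$ satisfies $u(0)=0$ and $u\le1$. Fix $x>0$. By (2.1),
$$\pi_x(dt)=\frac{k(x-t)f(t)}{xf(x)}\,dt$$
is a probability measure on $[0,x]$. The first two equations in (2.2), together with $k'/f=-u'-r(1-u)$, give
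$$\int r\,d\pi_x=r-\frac ux,\qquad\int\frac{f''}{f}\,d\pi_x=\frac{f''}{f}+\frac{u'-r-ru}{x},$$
where the right-hand sides are evaluated at $x$. On the other hand, (3.2) and Jensen's inequality show that
$$\int\frac{f''}{f}\,d\pi_x\ \ge\ (1+3\varepsilon)\left(r-\frac ux\right)^2-1.$$
Using (3.2) once more at the point $x$, we deduce
$$u'\ \ge\ r(1-u)-6\varepsilon ru+(1+3\varepsilon)\frac{u^2}{x}-\varepsilon^2x^3r^2.$$

Set $w(v)=u(\sqrt v)$. Dividing by $x=\sqrt v$ and using $\rho\le1$ yields
$$2w'\ \ge\ \rho(1-w)-6\varepsilon\rho w+\frac{w^2}{v}-\varepsilon^2v^2.$$
For $0<v\le5$ one has $0.95\le\rho\le1$. Since $w\le1$, this gives
$$\rho(1-w)\ge0.95\,(1-w),\qquad6\varepsilon\rho w\le0.06,\qquad\varepsilon^2v^2\le0.0025.$$
Besides, $(w-0.3v)^2\ge0$ gives $w^2/v\ge0.6\,w-0.09\,v$. Altogether,
$$2w'+0.35\,w\ \ge\ 0.8875-0.09\,v,\qquad0<v\le5.$$

The function $w_0(v)=4(1-e^{-7v/40})-9v/35$ vanishes at zero and satisfies
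$$2w_0'+0.35\,w_0=\frac{31}{35}-0.09\,v.$$
Since $31/35<0.8875$, the function $e^{7v/40}(w-w_0)$ is nondecreasing on $[0,5]$. As $e^{-7/8}<0.42$, we obtain
$$w(5)\ \ge\ 4(1-e^{-7/8})-\frac97\ >\ 1.$$
This contradicts $w\le1$. $\square$

**Remark 3.1.** The proof applies with $\varepsilon=0$ to $f(x)=e^{-x^2/2}$. It recovers the classical fact that the half-normal law is not ID, which is usually derived from the behaviour of its tail.

## 4. Half-stable densities and a conjecture

Normalize $S_\alpha$ by $\mathbb E[e^{i\xi S_\alpha}]=e^{-|\xi|^\alpha}$. The density of $|S_\alpha|$ is proportional to
$$f_\alpha(x)=\frac1{\Gamma(1+1/\alpha)}\int_0^\infty\cos(x\xi)\,e^{-\xi^\alpha}\,d\xi.$$
Since $S_\alpha$ is a Gaussian scale mixture, $f_\alpha$ is positive and $f_\alpha'<0$ on $(0,\infty)$. Thus $f_\alpha\in\mathcal F$, and
$$c_\alpha=-f_\alpha''(0)=\frac{\Gamma(3/\alpha)}{\Gamma(1/\alpha)}.$$

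**Theorem 4.1.** *There exist $1<\alpha_0<\alpha_1<2$ such that $|S_\alpha|$ is ID for every $\alpha\in(0,\alpha_0]$ and is not ID for any $\alpha\in[\alpha_1,2]$.*

We need the classical tail estimate for stable densities, in a form which is uniform in the index.

**Lemma 4.1.** *For every integer $j\ge0$,*
$$x^{1+\alpha+j}f_\alpha^{(j)}(x)\ \longrightarrow\ (-1)^j\,\frac{\Gamma(1+\alpha+j)\sin(\pi\alpha/2)}{\Gamma(1+1/\alpha)}\qquad\text{as }x\to\infty,$$
*uniformly in $\alpha\in[1,3/2]$.*

*Proof.* Set $\omega=e^{i\pi/4}$. Rotating the contour to the ray $\xi=\omega s/x$ gives
$$\Gamma(1+1/\alpha)\,x^{1+j}f_\alpha^{(j)}(x)=\operatorname{Re}\left(\omega(i\omega)^j\int_0^\infty s^je^{i\omega s}e^{-(\omega s/x)^\alpha}\,ds\right).$$
The number $z=(\omega s/x)^\alpha$ has nonnegative real part, so that $|e^{-z}-1+z|\le|z|^2/2$. The constant term of this expansion contributes $\operatorname{Re}\big((-1)^jj!\,i\big)=0$. The term $-z$ contributes
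$$(-1)^j\,\Gamma(1+\alpha+j)\sin(\pi\alpha/2)\,x^{-\alpha}.$$
The remainder is $O(x^{-2\alpha})$, uniformly in $\alpha\in[1,3/2]$. $\square$

*Proof of Theorem 4.1.* The law of $|S_\alpha|$ is weakly continuous in $\alpha$, the ID class is weakly closed, and $|S_2|$ is not ID. This gives the existence of $\alpha_1$. The case $\alpha\le1$ was recalled in the introduction.

Let $m_\alpha$ be the function associated with $f_\alpha$ in Section 2.2, and set
$$d_\alpha(x)=\frac1x\left(m_\alpha(x)+\frac{2f_\alpha'(x)}{f_\alpha(x)}\right).$$
By Corollary 2.1, it suffices to prove that $m_\alpha'$ and $d_\alpha$ are positive on $(0,\infty)$ for every $\alpha\ge1$ close enough to 1.

We first consider large $x$. One has
$$m_\alpha'=-c_\alpha-\frac{f_\alpha'''}{f_\alpha'}+\frac{(f_\alpha''+c_\alpha f_\alpha)f_\alpha''}{(f_\alpha')^2}.$$
Lemma 4.1 shows that, as $x\to\infty$ and uniformly in $\alpha\in[1,3/2]$,
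$$m_\alpha'(x)\to-c_\alpha+c_\alpha\,\frac{\alpha+2}{\alpha+1}=\frac{c_\alpha}{\alpha+1},\qquad d_\alpha(x)\to\frac{c_\alpha}{\alpha+1}.$$
Hence there is $A<\infty$ such that both functions are positive on $[A,\infty)$ for all $\alpha\in[1,3/2]$.

We next consider the interval $[0,A]$. The function $f_\alpha''+c_\alpha f_\alpha$ vanishes at zero together with its derivative. By Taylor's formula, $-f_\alpha'(x)=xp_\alpha(x)$ and $f_\alpha''(x)+c_\alpha f_\alpha(x)=x^2q_\alpha(x)$, where
$$p_\alpha(x)=-\int_0^1f_\alpha''(sx)\,ds>0,\qquad q_\alpha(x)=\int_0^1(1-s)\big(f_\alpha^{(4)}+c_\alpha f_\alpha''\big)(sx)\,ds.$$
Therefore
$$m_\alpha=\frac{xq_\alpha}{p_\alpha},\qquad d_\alpha=\frac{q_\alpha}{p_\alpha}-\frac{2p_\alpha}{f_\alpha}.$$
All derivatives of $f_\alpha$ are jointly continuous in $(\alpha,x)$, by dominated convergence. It follows that $m_\alpha'(x)$ and $d_\alpha(x)$ are jointly continuous on $[1,3/2]\times[0,A]$.

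Finally, $f_1(x)=1/(1+x^2)$, and (3.1) with $\nu=1$ gives $m_1'\ge1/2$ and $d_1=1$. By compactness, $m_\alpha'$ and $d_\alpha$ remain positive on $[0,A]$ for all $\alpha$ in some interval $[1,\alpha_0]$ with $\alpha_0>1$. $\square$

**Remarks 4.1.** (a) Kristiansen's theorem does not apply when $\nu>1$ or $\alpha>1$. It would require $f(x)/x$ to be completely monotone, and hence
$$\left|\frac{f(z)}{z}\right|\le\frac{f(\operatorname{Re}z)}{\operatorname{Re}z}\le\frac1{\operatorname{Re}z},\qquad\operatorname{Re}z>0.$$
In the Student case, taking $z=i+\delta$ with $\delta\downarrow0$ forces $\nu\le1$. For $\alpha>1$, the function $f_\alpha$ is even, entire and of finite order. The above bound and the Phragmén–Lindelöf principle in the strip $|\operatorname{Re}z|\le1$ would make it a polynomial, which is absurd.

(b) Neither do the two other conditions recalled in the introduction. An integrable log-convex function cannot have a vanishing derivative at zero. A hyperbolically completely monotone density with a finite positive limit at zero is completely monotone [2], and hence log-convex.

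In each of the two families, decreasing the parameter amounts to taking a scale mixture. Infinite divisibility is not preserved by scale mixtures in general, and we have not proved that the sets of ID parameters are intervals. We expect that they are.

**Conjecture 4.1.** *There exist $\nu_*\in[3.7,99)$ and $\alpha_*\in(1,2)$ such that $|T_\nu|$ is ID if and only if $\nu\le\nu_*$, and $|S_\alpha|$ is ID if and only if $\alpha\le\alpha_*$.*

## References

[1] Bondesson, L. (1987). On the infinite divisibility of the half-Cauchy and other decreasing densities and probability functions on the nonnegative line. *Scand. Actuar. J.* 225–247.

[2] Bondesson, L. (1992). *Generalized Gamma Convolutions and Related Classes of Distributions and Densities.* Lecture Notes in Statistics **76**. New York: Springer.

[3] Bosch, P. (2015). HCM property and the half-Cauchy distribution. *Probab. Math. Statist.* **35** 191–200.

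[4] Diédhiou, A. (1998). On the self-decomposability of the half-Cauchy distribution. *J. Math. Anal. Appl.* **220** 42–64.

[5] Grosswald, E. (1976). The Student $t$-distribution of any degree of freedom is infinitely divisible. *Z. Wahrsch. Verw. Gebiete* **36** 103–109.

[6] Kristiansen, G.K. (1994). A proof of Steutel's conjecture. *Ann. Probab.* **22** 442–452.

[7] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions.* Cambridge: Cambridge Univ. Press.

[8] Steutel, F.W. (1970). *Preservation of Infinite Divisibility under Mixing and Related Topics.* Mathematical Centre Tracts **33**. Amsterdam: Mathematisch Centrum.

[9] Steutel, F.W. and van Harn, K. (2004). *Infinite Divisibility of Probability Distributions on the Real Line.* New York: Dekker.

[10] Wang, M. (2025). Infinite divisibility of $\alpha$-Cauchy distributions. Preprint, arXiv:2512.23164.

[11] Wang, M. and Yin, S. (2026). Self-decomposability of $\alpha$-Cauchy distributions. Preprint, arXiv:2609.18536.
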